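\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\bb{\bar\beta}
\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\sfa{\mathsf a}
\def\sfh{\mathsf h}
\def\sfn{\mathsf n}
\def\sfr{\mathsf r}
\def\tw{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
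\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Singular schemes of Schubert varieties]{Singular schemes of cominuscule and horizontal Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a $d$--dimensional Schubert variety in a cominuscule $G/P$ or, more generally, a horizontal Schubert variety in any flag variety of a symmetrizable Kac--Moody group. The singular locus of $Y$ is the support of the cokernel of the canonical map $\Omega^d_Y\to\omega_Y$. We give a type-independent minimal primary decomposition of the image of this map. The components, isolated and embedded, are indexed by an explicit set of roots. For cominuscule $G/P$ the isolated ones are those found by Robles. In Grassmannians and Lagrangian Grassmannians we also determine every Fitting ideal of $\Omega^1_Y$. In particular, the Jacobian ideal is a product of powers of prime ideals indexed by the same roots. Quadrics are the only other irreducible cominuscule varieties in which such a factorization always exists.
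\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a Schubert variety in a cominuscule variety $X=G/P$. Robles \cite{Ro1} showed that the irreducible components of $\Sing(Y)$ correspond to the highest weights of one summand $\fg_{1,\sfa-1}$ in a bigrading of $\fg$. That theorem describes $\Sing(Y)$ as a set. Our main result (Theorem \ref{T:main}) describes its scheme structure, including all embedded components, and is again independent of type. Moreover, $X$ need not be cominuscule, or even finite dimensional: it is enough that $Y$ be horizontal. A second result (Theorem \ref{T:jac}) computes the Jacobian ideal, and all higher Fitting ideals, in Grassmannians and Lagrangian Grassmannians.

\subsection*{Context and related results}

Singular loci of minuscule and cominuscule Schubert varieties were studied by Brion and Polo \cite{BP}, Perrin \cite{Pe} and Robles \cite{Ro1}; see \cite{BL} for earlier work in the classical types. Richmond, Slofstra and Woo \cite{RSW} later proved that the Nash blow-up of a cominuscule Schubert variety is again a Schubert variety. Their argument is the starting point of ours. For general $G/P$ there are the smoothness criteria of Kumar \cite{Ku1} and of Carrell and Kuttler \cite{CK}. Horizontal Schubert varieties were introduced in \cite{Ro2}, and the smooth ones were classified for semisimple $G$ by Kerr and Robles \cite{KR}. In the Kac--Moody setting they are indexed by the $\Lambda$--cominuscule elements of \cite{CP}.

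The singular locus of a normal variety $Y$ of dimension $d$ carries two standard scheme structures. One is defined by the Jacobian ideal. The other comes from the canonical map $\Omega^d_Y\to\omega_Y$; for Gorenstein $Y$ its ideal is the $\omega$--Jacobian ideal of Piene \cite{Pi}, also called the Nash ideal. The two agree for local complete intersections. Both enter the formulas that relate discrepancies to arc spaces \cite{dFD,EM}, and neither is determined by the underlying set. The closest computation known to us is that of Mallory \cite{Ma}, who found the Nash ideal, up to integral closure, of the variety of square matrices of bounded rank. That variety is an open subset of a Schubert variety defined by one rank condition. In a Grassmannian, embedded components appear only when several rank conditions interact.

Our results have two limits. Theorem \ref{T:main} is false for general non-horizontal Schubert varieties (Remark \ref{R:hor}). The factorization of Theorem \ref{T:jac} is false in the spinor and exceptional varieties (Proposition \ref{P:DE}). Theorem \ref{T:main} applies in full to those varieties, but it yields the Jacobian ideal only where $Y$ is a local complete intersection.

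\subsection*{Contents}

Section \ref{S:review} fixes notation and lists the standard facts that we use. The theorems, their corollaries and an example are in Section \ref{S:sing}. Theorem \ref{T:main} is proved in Section \ref{S:prf}, and Theorem \ref{T:jac} in Section \ref{S:prfjac}. The proofs do not use the known descriptions of $\Sing(Y)$.

\section{Review}\label{S:review}

\subsection{Notation and background}

Let $G$ be a complex semisimple group, or the minimal Kac--Moody group of a symmetrizable generalized Cartan matrix. Fix a maximal torus $H$, opposite Borel subgroups $B,B^-\supset H$, and a parabolic subgroup $P\supset B$. Put $X=G/P$, with base point $o$. Let $\Sigma$ be the set of simple roots, $W$ the Weyl group, and $W^P$ the set of minimal length representatives of $W/W_P$. A real root $\g$ has coroot $\g^\vee\in\fh$ and reflection $r_\g$. Let $\rho$ be an integral weight with $\rho(\a^\vee)=1$ for all $\a\in\Sigma$.

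Choose $Z\in\fh$ with $\a(Z)=0$ for the simple roots $\a$ of the Levi factor of $P$, and $\a(Z)=1$ for the other simple roots. Its eigenspaces give a grading $\fg=\bigoplus\fg_k$ with $\fp=\fg_{\ge0}$. We write $\Delta(\fg_k)$ for the roots of $\fg_k$, and $\Sigma(\fg_0)$ for the simple roots of $\fg_0$.

For $w\in W^P$, let $X_w\subset X$ be the closure of $Bw\cdot o$. (Our $w$ is the $w^{-1}$ of \cite{Ro1}.) For $B\subset Q\subset P$, define $X^Q_w\subset G/Q$ in the same way. It maps birationally onto $X_w$. A character $\kappa$ of $Q$ defines a line bundle $L_\kappa$ on $G/Q$ whose fibre at the base point has weight $-\kappa$. Let $V_\mu$ be the irreducible module of highest weight $\mu$, with highest weight vector $v_\mu$. We use the following standard facts, for which see \cite{Ku2}.

\begin{itemize}
\item[(F1)] Schubert varieties are normal, Cohen--Macaulay projective varieties. If $\mu$ is a dominant character of $Q$, then $gQ\mapsto[gv_\mu]$ maps $X^Q_w$ into a finite dimensional subspace of $\bP V_\mu$, and $V_\mu^*\to H^0(X^Q_w,L_\mu)$ is surjective. The map is an embedding if $Q$ is the full stabilizer of $[v_\mu]$.

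\item[(F2)] The complement of the open cell in $X^Q_w$ is the union of the divisors $D_\b=X^Q_{wr_\b}$, where $\b>0$, $\ell(wr_\b)=\ell(w)-1$ and $wr_\b\in W^Q$. The bundle $L_\kappa$ has a rational section $s_\kappa$ on $X^Q_w$ that is a $B$--eigenvector of weight $-w\kappa$ and has divisor $\sum\kappa(\b^\vee)D_\b$.

\item[(F3)] Let $x\le w$ in $W^P$. Then $C_x=X_w\cap xB^-\cdot o$ is an affine open subset of $X_w$, and $N_x=X_w\cap B^-x\cdot o$ is closed in $C_x$. Let $U_x\subset B$ be generated by the root subgroups of the roots $\g>0$ with $x^{-1}\g<0$. The action gives an isomorphism $U_x\times N_x\to C_x$, and $N_x\cap X_x=\{x\cdot o\}$.

\item[(F4)] An irreducible $H$--stable closed curve in $X_w$ through $x\cdot o$ is the closure of an orbit of a real root subgroup. If its tangent weight at $x\cdot o$ is $\pm\g$, then its other fixed point is $r_\g x\cdot o$.
\end{itemize}

\subsection{Horizontal Schubert varieties}

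The inversion set of $w\in W^P$ is $\Delta(w)=\{\b>0\mid w\b<0\}$. The variety $X_w$ is \emph{horizontal} if
\[
  \Delta(w)\ \subset\ \Delta(\fg_1).
\]
If $X$ is cominuscule, then $\fg=\fg_1\oplus\fg_0\oplus\fg_{-1}$ and every Schubert variety is horizontal. For other examples, join a new node $\a_0$ to the $k$--th node of $A_{n-1}$ and let $P$ be the maximal parabolic subgroup of $\a_0$. The cone over any Schubert variety of $\Gr(k,n)$, in its Pl\"ucker embedding, is then a horizontal Schubert variety in $G/P$.

From now on $Y=X_w$ is horizontal of dimension $d$. For $\b\in\Delta(w)$ we write $\bb=-w\b$, a positive root. Set
\[
  \Sigma_0\ =\ \{\a\in\Sigma(\fg_0)\mid w\a\in\Sigma\}.
\]
The element $w$ sends the simple roots of $\fg_0$ to positive roots. So a root of $\fg_0$ whose image is simple must itself be simple. Therefore
\begin{equation}\label{E:S0}
  w\Sigma_0\ =\ \{\a\in\Sigma\mid\a(wZ)=0\}.
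\end{equation}

\subsection{Scheme structures on the singular locus}

The canonical sheaf $\omega_Y$ consists of the rational $d$--forms that are regular on the smooth locus. Let $\cN_Y\subset\omega_Y$ be the image of $\Omega^d_Y=\tw^d\Omega^1_Y$. It is generated by the forms $\mathrm df_1\wedge\cdots\wedge\mathrm df_d$ with $f_i\in\cO_Y$. We call $\Ann(\omega_Y/\cN_Y)$ the \emph{Nash ideal}. The \emph{Jacobian ideal} is the Fitting ideal $\Jac_Y=\Fitt_d\Omega^1_Y$. The two coincide where $Y$ is a local complete intersection \cite[Section 9.2]{EM}. The ideal sheaf of a closed subset $Y'\subset Y$, with its reduced structure, is denoted $\cI(Y')$.

\section{Singular scheme}\label{S:sing}

Let $\tau$ be an integral weight such that, for $\a\in\Sigma$, we have $\tau(\a^\vee)=1$ if $\a(wZ)>0$, and $\tau(\a^\vee)=0$ otherwise. To $\b\in\Delta(w)$ we attach a Schubert subvariety of $Y$, a \emph{height} and a \emph{level}:
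\[
  Y_\b=\overline{Bwr_\b\cdot o},\qquad \sfh(\b)=\rho(\bb^\vee),\qquad \lev(\b)=\tau(\bb^\vee).
\]

\begin{definition*}
Let $\Pi$ be the set of roots $\b\in\Delta(w)$ such that
\begin{itemize}
\item[($\Pi1$)] $\a(\b^\vee)\ge0$ for all $\a\in\Sigma_0$;
\item[($\Pi2$)] $-r_\b\g\notin\Delta(w)$ for all $\g\in\Delta(w)\setminus\{\b\}$;
\item[($\Pi3$)] $\bb$ is not simple.
\end{itemize}
\end{definition*}

\noindent If $\g$ and $-r_\b\g$ both lie in $\Delta(\fg_1)$, then $\g(\b^\vee)=2$. So ($\Pi2$) is automatic when $G$ is semisimple and $\b$ is long, and in particular in types ADE.

\begin{lemma}\label{L:Yb}
The varieties $Y_\b$, $\b\in\Delta(w)$, are distinct, and $Y_\b$ has codimension $\sfh(\b)$ in $Y$. Near the open cell of $Y_\b$, the variety $Y$ is the product of that cell with an irreducible affine cone $N_\b$, and $Y_\b$ corresponds to the vertex.
\end{lemma}

The blow-up of $Y$ along $Y_\b$ therefore has a unique exceptional divisor that dominates $Y_\b$, and the blow-up is smooth at a general point of this divisor. Let $\ord_\b$ be the order of a rational function, or of a rational $d$--form, along it. Define
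\[
  \omega_\b\ =\ \{\eta\in\omega_Y\mid\ord_\b\eta\ge\sfh(\b)-1\},
\]
where the condition is void on open sets that miss $Y_\b$.

\begin{theorem}\label{T:main}
Let $Y$ be a horizontal Schubert variety, for instance any Schubert variety in a cominuscule $G/P$.
\begin{itemize}
\item[(a)] We have
\[
  \cN_Y\ =\ \bigcap_{\b\in\Pi}\omega_\b ,
\]
and this is a minimal primary decomposition in $\omega_Y$. The map $\b\mapsto Y_\b$ is a bijection from $\Pi$ to the set of associated subvarieties of $\omega_Y/\cN_Y$.
\item[(b)] The support of $\omega_Y/\cN_Y$ is $\Sing(Y)$.
\item[(c)] Every $\b\in\Pi$ has positive level. The irreducible components of $\Sing(Y)$ are the $Y_\b$ with $\b\in\Pi$ of level one. The roots of higher level give the embedded components.
\end{itemize}
\end{theorem}

\noindent The lemma and the theorem are proved in Section \ref{S:prf}.

\begin{remark}\label{R:robles}
Suppose that $X$ is cominuscule of type ADE, and that $Y$ is neither a point nor $X$. In the notation of \cite{Ro1}, we have $\Delta(w)=\Delta(\fg_{1,\le\sfa})$, where the second degree is given by an element $Z_w$. The simple roots of $\fg_{0,0}$ are $\Sigma_0$, by \eqref{E:chi} below. Let $\a\in\Sigma$. According as $\a(wZ)$ is $0$, $-1$ or $1$, the root $w^{-1}\a$ lies in $\Sigma_0$, is the negative of a maximal element of $\Delta(w)$, or is a minimal element of $\Delta(\fg_1)\setminus\Delta(w)$. Its value on $Z_w-\sfa Z$ is then $0$, $0$ or $1$. It follows that $\lev(\b)=\sfa-\b(Z_w)$. Hence
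\[
  \Pi\ =\ \Pi_{1,\sfa-1}\sqcup\Pi_{1,\sfa-2}\sqcup\cdots\sqcup\Pi_{1,0},
\]
where $\Pi_{1,k}$ is the set of highest weights of the $\fg_{0,0}$--module $\fg_{1,k}$. The first set is the index set of Robles's theorem. The remaining sets index the embedded components.
\end{remark}

\begin{remark}\label{R:hor}
Horizontality cannot be omitted. In $\mathrm{SL}_4/B$ the singular locus of $X_{3412}$ is $X_{1324}$, which is not of the form $Y_\b$.
\end{remark}

Write the Hilbert series of the cone $N_\b$ as $q(t)/(1-t)^{\sfh(\b)}$, and let $\sfr(\b)=\deg q$.

\begin{corollary}\label{C:nash}
The Nash ideal of $Y$ is the intersection of the symbolic powers $\cI(Y_\b)^{(\sfr(\b))}$, $\b\in\Pi$.
\end{corollary}

\noindent This is proved at the end of Section \ref{S:prf}.

\subsection{The Jacobian ideal}\label{S:jac}

Let $X$ be the Grassmannian $\Gr(k,n)$, or the Lagrangian Grassmannian $\LG(k,n)$ with $n=2k$. Let $E_i=\langle e_1,\dots,e_i\rangle\subset\bC^n$ be the flag fixed by $B$. In the Lagrangian case $E_i^\perp=E_{n-i}$. Number the simple roots $\a_1,\dots,\a_r$ as usual, so that $r=n-1$ or $r=k$, respectively. Put $k_i=\dim(wE_k\cap E_i)$. Then
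\[
  Y\ =\ \{F\in X\mid\dim(F\cap E_i)\ge k_i\ \text{ for }1\le i\le r\}.
\]
The weights of the conormal space of $Y$ at $w\cdot o$ form the set of roots
\[
  \Gamma\ =\ \{\g>0\mid\g(wZ)=1\},
\]
and $c=|\Gamma|$ is the codimension of $Y$. Let $\supp\g$ be the set of $i$ such that $\a_i$ occurs in $\g$. For $\g\in\Gamma$, define
\[
  Y^\g\ =\ \{F\in Y\mid\dim(F\cap E_i)>k_i\ \text{ for all }i\in\supp\g\}.
\]

\begin{lemma}\label{L:Yg}
The nonempty sets $Y^\g$, $\g\in\Gamma$, are exactly the varieties $Y_\b$, $\b\in\Pi$.
\end{lemma}

\begin{theorem}\label{T:jac}
Let $Y$ be a Schubert variety in a Grassmannian or a Lagrangian Grassmannian. For $0\le j\le c$,
\[
  \Fitt_{d+c-j}\Omega^1_Y\ =\ \sum_{S\subset\Gamma,\ |S|=j}\ \prod_{\g\in S}\cI(Y^\g).
\]
That is, $\Omega^1_Y$ has the same Fitting ideals as $\cO_Y^{\oplus d}\oplus\bigoplus_{\g\in\Gamma}\cO_{Y^\g}$. In particular,
\[
  \Jac_Y\ =\ \prod_{\b\in\Pi}\cI(Y_\b)^{\sfn(\b)},\qquad \sfn(\b)=\#\{\g\in\Gamma\mid Y^\g=Y_\b\}\ge1 .
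\]
\end{theorem}

\noindent The lemma and the theorem are proved in Section \ref{S:prfjac}, where the roots in $\Pi$ are also listed.

\begin{example*}
We take the example of \cite[Section 3]{Ro1}:
\[
  Y=\{F\in\Gr(5,11)\mid\dim(F\cap E_3)\ge2,\ \dim(F\cap E_6)\ge3,\ F\subset E_{10}\}.
\]
Let $\e_i$ be the weight of $e_i$. There are three roots in $\Pi$:
\[
\begin{array}{c|c|c|c|c}
 & \bb & \sfh & \lev & \sfn\\ \hline
 \b_1 & \e_1-\e_6 & 5 & 1 & 4\\
 \b_2 & \e_5-\e_9 & 4 & 1 & 2\\
 \b_3 & \e_1-\e_9 & 8 & 2 & 4
\end{array}
\]
The singular locus has two components, of codimensions five and four. Their intersection $Y_{\b_3}$ is an embedded component of codimension eight. If $I$ and $J$ are the ideals of the two components, then $\Jac_Y=I^4J^2(I+J)^4$.
\end{example*}

\begin{corollary}
In the setting of Theorem \ref{T:jac}, each $Y_\b$ with $\b\in\Pi$ is an associated subvariety of $\cO_Y/\Jac_Y$.
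\end{corollary}

\begin{proof}
In the local ring $(R,\fm)$ of $Y$ along $Y_\b$ we have $\Jac_Y=\fm\fa$ with $\fa\ne0$. By Nakayama's lemma, $\fa/\fm\fa$ is a nonzero submodule of $R/\fm\fa$, and $\fm$ annihilates it.
\end{proof}

\subsection{The remaining cominuscule varieties}

The range of the factorization in Theorem \ref{T:jac} is sharp, apart from the elementary case of quadrics.

\begin{proposition}\label{P:DE}
Let $X$ be an irreducible cominuscule variety. The Jacobian ideal of every Schubert variety in $X$ is a product of radical ideals if and only if $X$ is a Grassmannian, a Lagrangian Grassmannian or a quadric.
\end{proposition}

\begin{proof}
A Schubert variety in a quadric is a linear space, or a quadric hypersurface in a linear space. In the second case the Jacobian ideal is the ideal of the vertex. Together with Theorem \ref{T:jac}, this proves one implication.

Now let $X=D_5/P_5$ and $Y=\{F\mid F\cap E_3\ne0\}$, where $E_3$ is the $B$--stable isotropic $3$--plane. A neighborhood of $o$ in $X$ is the space of skew $5\times5$ matrices, and $Y$ is the locus where the first three columns are dependent. Write the upper left $3\times3$ block as the cross product with $s\in\bC^3$. Let $u,u'\in\bC^3$ be the two rows below that block. Then $Y$ is given by
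\[
  s\cdot u\ =\ s\cdot u'\ =\ 0 .
\]
This complete intersection is smooth and irreducible where $s\ne0$, and the locus $s=0$ has smaller dimension. So it is reduced and irreducible, and $Y$ is a Schubert variety.

We work in the local ring of $Y$ at the origin, with maximal ideal $\fm$. The Jacobian ideal is generated by the $s_is_j$, $s_iu_j$, $s_iu_j'$ and the entries of $u\times u'$. Its radical is the prime ideal $I=(s,\,u\times u')$, and it is not equal to $I$. Suppose that it is a product of proper radical ideals. Then there are at least two factors, and one of them lies in $I$. Hence $\Jac_Y\subset I\fm$. This is false: after setting $s=0$, the elements of $I\fm$ have order at least three, whereas $u\times u'$ has order two.

The variety $D_5/P_5$ is a Schubert variety in $D_n/P_n$ for all $n\ge5$. The lines through $o$ in $E_6/P_6$ sweep out a cone over $D_5/P_5$, and those in $E_7/P_7$ sweep out a cone over $E_6/P_6$. Subcones over Schubert varieties are irreducible and $B$--stable, so they are Schubert varieties. Thus the two exceptional varieties contain Schubert varieties with open subsets isomorphic to the chart above times $\bC$ or $\bC^2$. The argument is unaffected by extra variables.
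\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:prf}

Fix a dominant weight $\lambda$ such that $P$ is the stabilizer of $[v]$, where $v=v_\lambda$. We regard $Y$ as a subvariety of $\bP V_\lambda$.

\subsection{The Gauss map}

The first lemma recovers a sheaf exactly from its pullback. It rests on the familiar fact that a Demazure module contains only one $B$--stable line. Two $B$--linearizations of a line bundle on a projective variety differ by a character, so the choice of linearization does not matter in the statement.

\begin{lemma}\label{L:gen}
Let $B\subset Q\subset P$, and let $\pi:X^Q_w\to Y$ be the projection. Let $\kappa$ be a character of $Q$ with $\kappa(\a^\vee)\ge0$ for all $\a\in\Sigma(\fg_0)$. If a $B$--stable coherent subsheaf $\cF\subset\pi_*L_\kappa$ generates $L_\kappa$, then $\cF=\pi_*L_\kappa$.
\end{lemma}

\begin{proof}
Choose $m$ so large that $\mu=\kappa+m\lambda$ is dominant and both $\cF(m)$ and $(\pi_*L_\kappa)(m)$ are globally generated. Then $M=H^0(Y,\cF(m))$ is a $B$--stable subspace of $H^0(X^Q_w,L_\mu)$ without base points. By (F1), its annihilator in $H^0(X^Q_w,L_\mu)^*$ is a $B$--submodule of $V_\mu$. If this annihilator were nonzero, it would contain $v_\mu$. Every element of $M$ would then vanish at $Q/Q\in X^Q_w$, which is impossible. So $M=H^0(X^Q_w,L_\mu)$, and the lemma follows.
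\end{proof}

For the rest of this section, $Q\subset P$ is the parabolic subgroup whose Levi factor has simple roots $\Sigma_0$. Put $\hat Y=X^Q_w$, with projection $\pi:\hat Y\to Y$. Let $\chi=w^{-1}\rho-\rho=-\sum_{\b\in\Delta(w)}\b$. For $\a\in\Sigma(\fg_0)$,
\begin{equation}\label{E:chi}
  \chi(\a^\vee)\ =\ \rho(w\a^\vee)-1\ \ge\ 0,
\end{equation}
with equality exactly when $\a\in\Sigma_0$. In the cominuscule case, part (a) of the next lemma is \cite[Theorem 2.1]{RSW}, and we adapt that proof.

\begin{lemma}\label{L:gauss}
\emph{(a)} The map $\pi$ is the Nash blow-up of $Y$. In particular, it is an isomorphism over the smooth locus.

\emph{(b)} The sheaf of rational forms $\cN_Y\cdot\cO_{\hat Y}$ is isomorphic to $L_\chi$, and $\cN_Y=\pi_*(\cN_Y\cdot\cO_{\hat Y})$.

\emph{(c)} If $g\cdot o\in Y$, then $\Ad(g^{-1})\fb\subset\fg_{\ge-1}$.
\end{lemma}

\begin{proof}
Let $\fn_w=\bigoplus_{\b\in\Delta(w)}\fg_{-\b}$ and $T=\bC v\oplus\fn_wv$. For $b\in B$, the affine tangent space of $Y$ at $bw\cdot o$ is $bwT$. By horizontality, $[\fg_{\ge1},\fn_w]\subset\fp$. Since $w$ keeps the positive roots of $\fg_0$ positive, $[\fb\cap\fg_0,\fn_w]\subset\fn_w$. Hence $T$ is $B$--stable.

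The line $\tw^{d+1}T$ is therefore the highest weight line of a submodule $V_\mu\subset\tw^{d+1}V_\lambda$, where $\mu=(d+1)\lambda+\chi$. By \eqref{E:chi}, $Q$ is the stabilizer of $[v_{\lambda+\mu}]$. So $gQ\mapsto([gv],gT)$ embeds $\hat Y$, by (F1). The image is the closure of the graph of the Gauss map. This proves (a).

On the Nash blow-up, $\pi^*\Omega^d_Y$ modulo torsion is the dual of the determinant of the bundle of limiting tangent spaces. That bundle is induced by the $Q$--module $\mathrm{Hom}(\bC v,T/\bC v)$, whose determinant has weight $\chi$. Thus $\cN_Y\cdot\cO_{\hat Y}\simeq L_\chi$, and Lemma \ref{L:gen} gives the rest of (b).

The inclusion $\fb\,gv\subset gT$ holds for $gQ$ in the open cell of $\hat Y$, hence for all $gQ\in\hat Y$. It says that $\Ad(g^{-1})\fb\subset\fp+\fn_w$. Since $\fg_{\ge-1}$ is $P$--stable, (c) follows.
\end{proof}

\subsection{Transversal cones}

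Below, $x$ and $y$ denote elements of $W^P$ that are $\le w$. Put
\[
  \d(x)\ =\ xZ-wZ,\qquad \lev(x)=\tau(\d(x)).
\]
If $x<y$, then $\d(x)-\d(y)$ is a nonzero sum of simple coroots. Lemma \ref{L:gauss}(c) shows that
\begin{equation}\label{E:hor}
  \g(xZ)\ \ge\ -1\quad\text{for all roots }\g>0 .
\end{equation}
So $X_x$ is horizontal, and $\ell(x)=\sum_{\b\in\Delta(x)}\b(Z)=\rho(Z-xZ)$. Consequently
\begin{equation}\label{E:codim}
  \operatorname{codim}_YX_x\ =\ \rho(\d(x)).
\end{equation}
In particular, if $y$ covers $x$, then $y=r_\a x$ for a simple root $\a$ with $\a(xZ)=1$, and $\d(y)=\d(x)-\a^\vee$. Recall that any $x<y$ are joined in $W^P$ by a chain of such covers.

The next lemma is well known for cominuscule $X$; see for instance \cite{GK}.

\begin{lemma}\label{L:cone}
The chart $C_x$ is $H$--equivariantly isomorphic to a closed cone, with vertex $x\cdot o$, in a finite dimensional subspace of $\Ad(x)\fg_{-1}$. The slice $N_x$ is a subcone. It lies in the sum of the root spaces $\fg_{-\g}$ with $\g>0$ and $\g(xZ)=1$.
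\end{lemma}

\begin{proof}
Let $xu\cdot o\in C_x$, with $u$ in the unipotent part of $B^-$. Both $\Ad(u)Z$ and $\Ad(u^{-1})Z$ lie in $Z+\fg_{<0}$. Apply Lemma \ref{L:gauss}(c) to $xZ\in\fb$. It gives $\Ad(u^{-1})Z=Z+\xi$ with $\xi\in\fg_{-1}$. Put $\zeta=\Ad(u)\xi=Z-\Ad(u)Z$. Applying $\Ad(u)$ to $[Z,\xi]=-\xi$, we get $[Z,\zeta]=-\zeta$. So $\zeta\in\fg_{-1}$.

Write $uv=\sum_{j\ge0}p_j$, where $p_0=v$ and $p_j$ has $Z$--eigenvalue $\lambda(Z)-j$. The equation $(Z-\zeta)uv=\lambda(Z)uv$ reads $jp_j=-\zeta p_{j-1}$. The map $\fg_{-1}\to V_\lambda$, $\zeta\mapsto\zeta v$, is injective. Thus $\zeta$ is a linear function of $p_1$, and all the affine coordinates $p_j$ are polynomials in $\zeta$. So $xu\cdot o\mapsto\Ad(x)\zeta$ is an $H$--equivariant closed embedding of $C_x$.

Since $xZ$ acts on $\Ad(x)\fg_{-1}$ as the scalar $-1$, every closed $H$--stable subset of the image is a cone. The last assertion holds because all weights occurring in $B^-xv$ are $\le x\lambda$.
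\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Yb}]
Let $Y_\b=X_x$. Since $r_\b Z=Z-\b^\vee$, we have
\begin{equation}\label{E:db}
  \d(x)\ =\ \bb^\vee .
\end{equation}
So $Y_\b$ determines $\b$, and its codimension is $\sfh(\b)$ by \eqref{E:codim}. The last assertion follows from (F3) and Lemma \ref{L:cone}, with $N_\b=N_x$.
\end{proof}

We will use two elementary facts about an irreducible normal Cohen--Macaulay cone $N$ of dimension $h\ge1$; compare \cite{SSU}. Give linear coordinates and their differentials degree one. First, a nonzero homogeneous function of degree $j$ has order $j$ along the exceptional divisor of the blow-up of the vertex. A nonzero homogeneous $h$--form of degree $j$ has order $j-1$. Second, $\bC[N]$ is a free module $\bigoplus_iS(-j_i)$ over a polynomial ring $S$ in $h$ general linear forms. Hence
\begin{equation}\label{E:omega}
  \omega_N\ =\ \mathrm{Hom}_S(\bC[N],\Omega^h_S)\ \simeq\ \bigoplus\nolimits_iS(j_i-h),
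\end{equation}
and the lowest degree in $\omega_N$ is $h-\max j_i$.

\begin{lemma}\label{L:div}
The boundary divisors $D_\b$ of $\hat Y$ are indexed by the roots $\b\in\Delta(w)$ that satisfy $(\Pi1)$ and $(\Pi2)$. We have $\pi(D_\b)=Y_\b$, and $D_\b$ is exceptional if and only if $\b\in\Pi$. The order along $D_\b$ is $\ord_\b$, and a local generator of $\cN_Y\cdot\cO_{\hat Y}$ has order $\sfh(\b)-1$ along $D_\b$.
\end{lemma}

\begin{proof}
Let $\b\in\Delta(w)$. The positive roots that $r_\b$ keeps positive contribute equally to $|\Delta(w)|$ and $|\Delta(wr_\b)|$. The other positive roots are permuted by $\g\mapsto\g'=-r_\b\g$. For these, $\g\in\Delta(wr_\b)$ if and only if $\g'\notin\Delta(w)$. As $\g+\g'$ is a positive multiple of $\b$, at least one of $\g,\g'$ lies in $\Delta(w)$. Therefore
\[
  \ell(w)-\ell(wr_\b)\ =\ \#\{\g\in\Delta(w)\mid-r_\b\g\in\Delta(w)\}.
\]
This equals one exactly when ($\Pi2$) holds. Next, let $\a\in\Sigma_0$. Then $wr_\b\a=w\a+\a(\b^\vee)\bb$, and $w\a$ is a simple root different from $\bb$. So $wr_\b\in W^Q$ exactly when ($\Pi1$) holds. The first two sentences now follow from (F2) and Lemma \ref{L:Yb}.

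Let $Y_\b=X_x$. By (F3), $\pi^{-1}(C_x)=U_x\times\hat N$, where $\hat N=\pi^{-1}(N_x)$ is normal and birational to $N_x$. The divisor $D_\b$ meets this open set in $U_x\times D$, for a prime divisor $D\subset\hat N$ lying over $x\cdot o$. The group $\bC^*$ generated by $xZ$ acts faithfully on $N_x$, by homotheties. It fixes $D\subset xP/Q$ pointwise, because $Z$ is central in $\fg_0$. Its weights at a general point of $D$ are therefore $0,\dots,0,\pm1$. It follows that a homogeneous function of degree $j$ on $N_x$ has order exactly $j$ along $D$. So the valuation of $D_\b$ is $\ord_\b$.

Finally, put $h=\sfh(\b)$. On $C_x$, the sheaf $\cN_Y$ is generated by the products of a volume form on $U_x$ with the forms $\mathrm dz_1\wedge\cdots\wedge\mathrm dz_h$, where the $z_i$ are linear on $N_x$. Those that are nonzero have order $h-1$.
\end{proof}

\subsection{The roots in $\Pi$}

The following lemma is the combinatorial input for the minimality of the decomposition. Note that $\lev(x)=\lev(\b)$ when $Y_\b=X_x$, by \eqref{E:db}.

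\begin{lemma}\label{L:Pi}
Let $\b\in\Pi$ and $Y_\b=X_x$.
\begin{itemize}
\item[(a)] Let $\g\ne\bb$ be a positive real root with $\g(xZ)=1$ and $r_\g x\cdot o\in Y$. Then $\g(\bb^\vee)\le1$; equivalently, $\g(wZ)\ge0$.
\item[(b)] If $x<y\le w$, then $\lev(y)<\lev(\b)$. In particular, $\lev(\b)\ge1$.
\item[(c)] There is a regular function $z$ on $C_x$ with $\ord_\b z=1$ that vanishes on $C_x\cap X_y$ whenever $x\le y<w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{E:db} and \eqref{E:hor}, $\g(wZ)=1-\g(\bb^\vee)\ge-1$. Suppose that equality holds. Then $\g_0=-w^{-1}\g$ lies in $\Delta(w)\setminus\{\b\}$, and $\g_0(\b^\vee)=2$. The root $\g_1=-r_\b\g_0=2\b-\g_0$ lies in $\Delta(\fg_1)$, so it is positive. The coroot of $-w\g_1=-r_{\bb}\g$ is
\[
  \bb(\g^\vee)\,\bb^\vee-\g^\vee .
\]
Here $\bb(\g^\vee)\ge1$. Also $\bb^\vee-\g^\vee=r_\g xZ-wZ$ is a sum of simple coroots, because $r_\g x\cdot o\in Y$. So $-w\g_1>0$, that is, $\g_1\in\Delta(w)$. This contradicts ($\Pi2$).

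(b) Choose a cover $r_\a x\le y$ of $x$. Then $\a$ is simple and $\a(xZ)=1$. By ($\Pi3$), $\a\ne\bb$, so (a) gives $\a(wZ)\ge0$. If $\a(wZ)=0$, then $\a(\bb^\vee)=1$, whereas \eqref{E:S0} and ($\Pi1$) give $\a(\bb^\vee)\le0$. Therefore $\a(wZ)>0$ and $\tau(\a^\vee)=1$. Thus $\lev(y)\le\lev(r_\a x)=\lev(x)-1$.

(c) Let $z$ be the linear coordinate on $N_x$ given by the component in $\fg_{-\bb}$. Pull it back to $C_x=U_x\times N_x$. The root curve joining $x\cdot o$ to $w\cdot o$ shows that $N_x$ contains the line $\fg_{-\bb}$. So $z\ne0$, and $\ord_\b z=1$.

Suppose that $z(p)\ne0$ for some $p\in N_x\cap X_y$ with $y<w$. Let $j$ be the largest value of $\g(\bb^\vee)$ over the weights $-\g$ that occur in $p$. Then $j\ge2$. The set $N_x\cap X_y$ is a closed $H$--stable cone. So it contains the sum of those weight components of $p$ for which $\g(\bb^\vee)=j$. By the Borel fixed point theorem, it then contains an $H$--stable line whose weight $-\g$ satisfies $\g(\bb^\vee)=j$. By (F4), $\g$ is real and $r_\g x\cdot o\in X_y$. As $w\cdot o\notin X_y$, we have $\g\ne\bb$. This contradicts (a).
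\end{proof}

\subsection{End of the proof}

We identify $\cN_Y\cdot\cO_{\hat Y}$ with $L_\chi$, and put $\kappa=w^{-1}\tau$. By \eqref{E:S0}, $\kappa$ is a character of $Q$. By (F2),
\begin{equation}\label{E:sk}
  \operatorname{div}s_\kappa\ =\ -\sum_{\b\in\Pi}\lev(\b)\,D_\b .
\end{equation}
The other boundary divisors do not occur: for them, $\bb$ is simple and $\bb(wZ)=-1$, so the level is zero.

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
The variety $\hat Y$ is normal, so membership in the line bundle $L_\chi$ can be tested along divisors. By Lemmas \ref{L:gauss}(b) and \ref{L:div}, a rational form lies in $\cN_Y$ exactly when it is regular on the open cell and has order at least $\sfh(\b)-1$ along each $D_\b$. The conditions on the open cell and along the nonexceptional divisors define $\omega_Y$. Hence $\cN_Y=\bigcap_{\b\in\Pi}\omega_\b$.

The sheaf $\omega_Y/\omega_\b$ is supported on $Y_\b$. A local function that does not vanish identically on $Y_\b$ has $\ord_\b=0$, so it is not a zero divisor on this sheaf. Thus $\omega_\b$ is $\cI(Y_\b)$--primary, provided that it is a proper subsheaf. The $Y_\b$ are distinct. It remains to show that no $\omega_\b$ can be omitted.

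Fix $\b\in\Pi$, and let $Y_\b=X_x$. For $\a\in\Sigma(\fg_0)$, the positive root $w\a$ vanishes on $wZ$. So its support contains a simple root that is not positive on $wZ$. Hence
\[
  (\chi-\kappa)(\a^\vee)\ =\ (\rho-\tau)(w\a^\vee)-1\ \ge\ 0 .
\]
Thus $\chi-\kappa+m\lambda$ is dominant for large $m$. Since $L_\lambda$ is trivial on $C_x$, there is a section $\sigma$ of $L_{\chi-\kappa}$ on $\pi^{-1}(C_x)$ that does not vanish identically on $D_\b$. With $z$ as in Lemma \ref{L:Pi}(c), set
\[
  \eta\ =\ z^{\lev(\b)-1}\,\sigma\,s_\kappa .
\]
This is a rational section of $L_\chi$, and so a rational $d$--form. Over $C_x$ it is regular on the open cell. By \eqref{E:sk}, its order along $D_\b$, as a section of $L_\chi$, is $-1$.

Let $D_{\b'}$ be another boundary divisor that meets $\pi^{-1}(C_x)$. Then $Y_{\b'}\cap C_x$ is a nonempty cone, so it contains $x\cdot o$. Hence $Y_\b\subsetneq Y_{\b'}\subsetneq Y$. By Lemma \ref{L:Pi}(b) and (c), the order of the section $\eta$ along $D_{\b'}$ is at least $\lev(\b)-1-\lev(\b')\ge0$. Therefore, on $C_x$, the form $\eta$ lies in $\omega_Y$ and in every $\omega_{\b'}$ with $\b'\in\Pi\setminus\{\b\}$, but not in $\omega_\b$.
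\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
The support is contained in $\Sing(Y)$, and both sets are $B$--stable. So it suffices to show that $Y$ is smooth at any point $x\cdot o$ outside the support. On the cone $C_x$, the graded modules $\cN_Y$ and $\omega_Y$ agree at the vertex, hence everywhere. The first is generated in degree $d$. Applying \eqref{E:omega} to $C_x$, we find that all $j_i$ are zero. So $\bC[C_x]$ is a polynomial ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
By (a) and (b), $\Sing(Y)=\bigcup_{\b\in\Pi}Y_\b$. Lemma \ref{L:Pi}(b) shows that all these roots have positive level. It also shows that $Y_\b$ is maximal in the union when $\lev(\b)=1$.

We claim that $\lev(y)=0$ whenever $y\cdot o$ is a smooth point. The preimage of such a point is a fixed point $y'Q$, with $y'\in yW_P$, that lies on no exceptional divisor. By \eqref{E:sk}, $s_\kappa$ is regular and nonzero there. Comparing weights gives $y'\kappa=w\kappa=\tau$. Thus $\tau(yZ)=\kappa(Z)=\tau(wZ)$, as claimed.

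Now let $\b\in\Pi$ have level at least two, and let $Y_\b=X_x$. Along a chain of covers from $x$ to $w$, the level falls by at most one at each step. So there is $y>x$ with $\lev(y)=1$. By the claim, $Y_\b\subsetneq X_y\subset\Sing(Y)$. Hence $Y_\b$ is not an irreducible component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:nash}]
For $N=N_\b$, the integer $\max j_i$ in \eqref{E:omega} is $\sfr(\b)$. So the least value of $\ord_\b$ on $\omega_Y$ is $\sfh(\b)-\sfr(\b)-1$. The annihilator of $\omega_Y/\omega_\b$ therefore consists of the functions with $\ord_\b\ge\sfr(\b)$. By Lemma \ref{L:Yb}, this is the stated symbolic power. Now apply Theorem \ref{T:main}(a).
\end{proof}

\section{Proof of Theorem \ref{T:jac}}\label{S:prfjac}

We use the notation of Section \ref{S:jac}.

\subsection{Sign sequences}

Give the position $a\in\{1,\dots,n\}$ the sign $+$ if $e_a\in wE_k$, and the sign $-$ otherwise. Let $\e_a$ be the weight of $e_a$. In the Lagrangian case $\e_{n+1-a}=-\e_a$, and the positions $a$ and $n+1-a$ have opposite signs. Among the roots $\e_a-\e_b$ with $a<b$, those with signs $(+,-)$ at $(a,b)$ form $\Gamma$. Those with signs $(-,+)$ are the roots $\bb$, $\b\in\Delta(w)$. Call $a\le r$ a \emph{corner} if the signs at $(a,a+1)$ are $(-,+)$.

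\begin{proof}[Proof of Lemma \ref{L:Yg}]
By \eqref{E:S0}, condition ($\Pi1$) says that $\a_i(\bb^\vee)\le0$ whenever $i$ and $i+1$ have the same sign. Condition ($\Pi2$) fails exactly for the roots $\bb=\e_a+\e_{a'}$, $a<a'\le k$, of the Lagrangian case. So the roots $\bb$ with $\b\in\Pi$ are:
\begin{itemize}
\item[(i)] $\e_a-\e_b$, where $a<b-1$ are both corners, and $b\le k$ in the Lagrangian case;
\item[(ii)] $2\e_a$, where $a<k$ is a corner, in the Lagrangian case only.
\end{itemize}
Their coroots are $\a_a^\vee+\dots+\a_{b-1}^\vee$ and $\a_a^\vee+\dots+\a_k^\vee$, respectively.

For $F\in Y$, put $t_i=\dim(F\cap E_i)-k_i\ge0$. If $F=xE_k$, then $t_i$ is the coefficient of $\a_i^\vee$ in $\d(x)$. By \eqref{E:db}, $Y_\b$ is therefore the locus where $t_i>0$ on the interval $[a,b-1]$ in case (i), and on $[a,k]$ in case (ii).

Let $\g\in\Gamma$ have support $[p,q]$. Position $p$ has sign $+$. Position $q+1$ has sign $-$, unless $X$ is Lagrangian and $q=k$. Observe that $t_{i-1}\ge t_i$ if $i$ has sign $+$, and $t_{i+1}\ge t_i$ if $i+1$ has sign $-$. So positivity of $t_i$ on $[p,q]$ is equivalent to positivity on $[a,b-1]$, where $a$ is the last $-$ before $p$, and $b$ is the first $+$ after $q+1$. In the Lagrangian case, if there is no such $b\le k$, the interval is $[a,k]$.

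If $a$ does not exist, then $Y^\g$ is empty, because $t_0=0$. It is also empty if $X=\Gr(k,n)$ and $b$ does not exist, because $t_n=0$. In all other cases $Y^\g=Y_\b$, with $\bb$ as in (i) or (ii). Conversely, the roots in (i) and (ii) arise from $\g=\e_{a+1}-\e_{b-1}$ and $\g=2\e_{a+1}$, respectively.
\end{proof}

\subsection{The Jacobian matrix}

Let $\cS$ be the tautological bundle on $X$. Let $\varphi_i:\cS\to\bC^n/E_i$ be the natural map, and put $s_i=k-k_i$. We use two standard facts about equations. The minors of $\varphi_i$ of any fixed size define a reduced subscheme of $X$, which is a Schubert variety or empty \cite[Chapters 4--6]{LR}. Scheme-theoretic intersections of Schubert varieties are reduced \cite[Chapter 2]{BK}.

It follows that the ideal of $Y$ is generated by the minors of size $s_i+1$ of the $\varphi_i$, $1\le i\le r$. Moreover, if $\cI_i\subset\cO_Y$ is generated by the minors of size $s_i$ of $\varphi_i$, then
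\begin{equation}\label{E:IYg}
  \cI(Y^\g)\ =\ \sum_{i\in\supp\g}\cI_i .
\end{equation}
Let $\cE_i$ be the restriction to $Y$ of $\tw^{s_i+1}\cS\otimes\tw^{s_i+1}(\bC^n/E_i)^*$. Differentiating the equations gives a $B$--equivariant presentation
\begin{equation}\label{E:pres}
  \bigoplus\nolimits_i\cE_i\ \longrightarrow\ \Omega^1_X|_Y\ \longrightarrow\ \Omega^1_Y\ \longrightarrow\ 0 .
\end{equation}
We pull it back by $\pi:\tilde Y=X^B_w\to Y$.

\begin{lemma}\label{L:frame}
\emph{(a)} The ideal $\cI_i\cdot\cO_{\tilde Y}$ is invertible. It is isomorphic to $L_{\kappa_i}$, with $\kappa_i(\a^\vee)\ge0$ for all $\a\in\Sigma(\fg_0)$.

\emph{(b)} The image of $\pi^*\cE_i$ in $\pi^*\Omega^1_X$ is $\cI_i\cdot\cM_i$, for a subbundle $\cM_i$. Locally on $\tilde Y$ there is a part $\{\theta_\g\}_{\g\in\Gamma}$ of a frame of $\pi^*\Omega^1_X$ such that each $\cM_i$ is spanned by the $\theta_\g$ with $i\in\supp\g$.
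\end{lemma}

\begin{proof}
As a permutation, $w$ is increasing on $\{1,\dots,k\}$ and on $\{k+1,\dots,n\}$. So $E_k\cap w^{-1}E_i=E_{k_i}$ and $E_k+w^{-1}E_i=E_{i+s_i}$. Define bundles $A_i\subset\cS\subset A_i'$ on $G/B$ whose fibres at $gB$ are $gE_{k_i}\subset gE_k\subset gE_{i+s_i}$. The inclusions $A_i\subset E_i\subset A_i'$ hold on the open cell of $\tilde Y$, hence on all of $\tilde Y$. Thus $\varphi_i$ factors on $\tilde Y$ as
\[
  \cS\ \twoheadrightarrow\ \cS/A_i\ \xrightarrow{\ \psi_i\ }\ A_i'/E_i\ \hookrightarrow\ \bC^n/E_i ,
\]
where both middle terms have rank $s_i$. In adapted local frames, the matrix of $\varphi_i$ is $\left(\begin{smallmatrix}\psi_i&0\\0&0\end{smallmatrix}\right)$. Its only nonzero minor of size $s_i$ is $f_i=\det\psi_i$. Therefore
\[
  \cI_i\cdot\cO_{\tilde Y}\ =\ (f_i)\ \simeq\ \det\cS\otimes(\det A_i)^*\otimes(\det A_i')^* .
\]
The first factor comes from $X$, and the other two are globally generated on $G/B$. This proves (a).

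The differential of a minor of size $s_i+1$ is the sum of the differentials of its entries, each multiplied by its cofactor. The only nonzero cofactor is $\pm f_i$. So these differentials span $f_i\cM_i$, where $\cM_i$ is spanned by the entries of the lower right block of $\mathrm d\varphi_i$. On a tangent vector $\xi\in TX\subset\mathrm{Hom}(\cS,\bC^n/\cS)$, that block is the induced map $A_i\to\bC^n/A_i'$.

This description shows that $\cM_i$ is the restriction of a homogeneous bundle on $G/B$. It is induced by a $B$--stable subspace of $T_o^*X\simeq\fg_1$, which is a sum of root spaces. A local section of $G\to G/B$ therefore carries the root vectors of $\fg_1$ to a frame that is adapted to all the $\cM_i$ at once. Label the frame vector of $\nu\in\Delta(\fg_1)$ by $w\nu$. At the point $wB$, the weights of $\cM_i$ are the roots $\e_a-\e_b$ with $a\le i<b$ and signs $(+,-)$. These are the $\g\in\Gamma$ with $i\in\supp\g$. This proves (b).
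\end{proof}

\begin{proof}[Proof of Theorem \ref{T:jac}]
The ideal $\Fitt_{d+c-j}\Omega^1_Y$ is generated by the minors of size $j$ of the first map in \eqref{E:pres}. We sort them by the number of equations taken from each $\cE_i$. For a tuple $m=(m_1,\dots,m_r)$ of nonnegative integers with sum $j$, let $\fa_m$ be the image of
\[
  \tw^{m_1}\cE_1\otimes\cdots\otimes\tw^{m_r}\cE_r\otimes\tw^jTX|_Y\ \longrightarrow\ \cO_Y .
\]
Each $\fa_m$ is a $B$--stable ideal, and the Fitting ideal is $\sum_m\fa_m$.

Call $m$ \emph{admissible} if there are pairwise disjoint subsets $S_i\subset\{\g\in\Gamma\mid i\in\supp\g\}$ with $|S_i|=m_i$. If $m$ is not admissible, then $\fa_m\cdot\cO_{\tilde Y}=0$ by Lemma \ref{L:frame}(b), and so $\fa_m=0$. If $m$ is admissible, the same lemma gives
\[
  \fa_m\cdot\cO_{\tilde Y}\ =\ \cI_1^{m_1}\cdots\cI_r^{m_r}\cdot\cO_{\tilde Y} .
\]
By Lemma \ref{L:frame}(a), Lemma \ref{L:gen} applies to this invertible ideal, with $Q=B$. Both $\fa_m$ and $\prod_i\cI_i^{m_i}$ are therefore equal to its direct image. Hence
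\[
  \Fitt_{d+c-j}\Omega^1_Y\ =\sum_{m\text{ admissible}}\ \prod_i\cI_i^{m_i}
  \ =\sum_{S\subset\Gamma,\ |S|=j}\ \prod_{\g\in S}\ \sum_{i\in\supp\g}\cI_i .
\]
The second equality is obtained by expanding the products on the right. The theorem now follows from \eqref{E:IYg} and Lemma \ref{L:Yg}.
\end{proof}

\end{document}
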